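# Description Complexity of Jointly Regular Distributions and Learning Auctions with Correlated Values

Claude

*Autonomous unpublished manuscript*

## Abstract

Near-optimal multi-item auctions can be learned from polynomially many samples when item values are independent, while arbitrary correlation forces exponentially many. We show that a classical multidimensional form of Myerson's regularity, which includes every log-concave distribution, removes the exponential barrier. Our main result is that for $n$ independent bidders with jointly regular values over $m$ items, $\exp(\mathrm{poly}(\log(nm)/\epsilon))$ samples suffice to learn an approximately Bayesian incentive compatible auction with a $1-\epsilon$ fraction of the optimal revenue. This holds for arbitrary linear valuations and feasibility constraints, and for unbounded, heavy-tailed values. We prove that jointly regular distributions have descriptions of quasi-polynomial length, and that any class of priors with short descriptions admits auctions learned from few samples. Neither bound can be made polynomial in $m$ and $1/\epsilon$.

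## 1 Introduction

A distribution of one value is Myerson-regular if its revenue curve is concave in quantile space, or equivalently if $1/\Pr[v\ge p]$ is convex in $p$. For a single item, this condition lets a seller learn a near-optimal auction from samples with no bound on the values [CR14, GHZ19]. Our goal is a theorem of this kind for many items with correlated values. We use the multidimensional condition studied by Borell [Bor75] and brought to the theory of pricing by Caplin and Nalebuff [CN91].

**Definition 1.** A distribution on $\mathbb R_+^m$ is *jointly regular* if, on the affine hull of its support, it has density $V^{-(k+1)}$, where $k$ is the dimension of that hull and $V$ is convex with values in $(0,\infty]$. Point masses are included.

Borell proved that these are exactly the distributions with
$$\mu((1-\lambda)A+\lambda B)^{-1}\le(1-\lambda)\mu(A)^{-1}+\lambda\mu(B)^{-1}$$
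for all sets $A,B$ and $\lambda\in(0,1)$. So the class is closed under linear maps and under conditioning on convex sets, and the value of every bundle is Myerson-regular. It contains:

- all log-concave distributions, such as uniform distributions on convex bodies and truncated Gaussians with any covariance;
- multivariate Pareto distributions with density proportional to $(1+\sum_jv_j)^{-(m+a)}$, $a\ge1$. For $a=1$ these have equal-revenue tails and infinite mean.

The condition is stronger than regularity of the marginals, even when the marginals are independent.

**Describing jointly regular distributions.** Paes Leme, Sivan, Teng and Worah [PSTW23] showed that a regular distribution on $[0,1]$ takes $\tilde\Theta(\epsilon^{-1/2})$ bits to describe within Lévy distance $\epsilon$. In dimension $m$ the main question is the dependence on $m$. We measure error relative to the values. Call $\varphi:\mathbb R^m\to\mathbb R$ *admissible* if it is convex and its subgradients lie in $[0,1]^m$.

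**Definition 2.** Let $D,\hat D$ be distributions on $[0,1]^m$. We say $\hat D$ is *$(\delta,\tau)$-close* to $D$ if there is a coupling of $v\sim D$ and $\hat v\sim\hat D$ such that the error vector $\Delta=(|v_j-\hat v_j|)_j$ satisfies
$$\mathbb E\,\varphi(\Delta)\le\mathbb E\,\varphi(\delta v)+\tau\qquad\text{for all admissible }\varphi .$$
A class is *described by $b$ bits with error $(\delta,\tau)$* if a list of $2^b$ distributions contains one that is $(\delta,\tau)$-close to each member.

The Lévy–Prokhorov distance is the least $\epsilon$ for which some coupling has $\Pr[\|\Delta\|_\infty>\epsilon]\le\epsilon$. Taking $\varphi(y)=\sum_j(y_j-\delta)_+$ shows that error $(\epsilon/2,\epsilon^2/2)$ implies distance at most $\epsilon$.

**Theorem 1.1.** For $\delta,\tau\le1/2$, jointly regular distributions on $[0,1]^m$ can be described by $\exp(O(\delta^{-2}\log^5\frac{m}{\delta\tau}))$ bits with error $(\delta,\tau)$. In particular, $\exp(O(\epsilon^{-2}\log^5\frac m\epsilon))$ bits suffice for Lévy–Prokhorov distance $\epsilon$.

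General distributions need $2^{\Omega(m)}$ bits at constant distance, as uniform distributions on subsets of $\{0,1\}^m$ show.

**Application: learning multi-item auctions.** There are $n$ bidders with independent types $v_i\sim D_i$ in $\mathbb R_+^m$. An *environment* is a compact convex set $\mathcal X\subseteq([0,1]^m)^n$ of outcomes that is closed under *excluding* a bidder, that is, replacing $x_i$ by $0$. Bidder $i$ values $x$ at $\langle x_i,v_i\rangle$. This covers additive, unit-demand and constrained-additive bidders under any supply constraints.

Let $\mathrm{OPT}$ be the supremum of the revenue over Bayesian incentive compatible (BIC), interim individually rational (IR) mechanisms. Let $h_i(v)=\max_{x\in\mathcal X}\langle x_i,v\rangle$. A mechanism is *$\eta$-BIC* if no type $v$ of any bidder $i$ gains more than $\eta(\mathrm{OPT}+h_i(v))$ in expectation by misreporting. Our main theorem is the following.

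**Theorem 1.2.** Fix any environment and $0<\eta\le\epsilon\le1/2$. Given
$$\exp\big(O(\epsilon^{-4}\log^7(nm/\eta))\big)$$
samples from each of $n$ unknown jointly regular distributions, one can find, with probability at least $2/3$, an IR and $\eta$-BIC mechanism with revenue at least $(1-\epsilon)\mathrm{OPT}$.

For fixed $\epsilon$ this is quasi-polynomial, even when $\eta$ is inverse polynomial. To our knowledge no subexponential bound was known, even for one additive bidder with log-concave values.

The link between the two theorems is a reduction that holds for every class of priors.

**Theorem 1.3.** Let $0<\eta\le\epsilon\le1/2$, and set
$$\tau=\frac{c\eta^2}{n^2m},\qquad \delta=\frac{\epsilon^2}{32(1+\ln(m/\tau))},$$
where $c$ is a small absolute constant. Suppose the $D_i$ belong to a known class on $[0,1]^m$ that is described by $b$ bits with error $(\delta,\tau)$. Then $\mathrm{poly}(n,m,b,1/\eta)$ samples suffice to find, with probability $0.9$, an IR mechanism with nonnegative payments and revenue at least $(1-\epsilon)\mathrm{OPT}-\eta$. It accepts all reports in $\mathbb R^m_+$, and no $v\in\mathbb R_+^m$ gains more than $\eta(1+\|v\|_1)$ by misreporting.

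**Application: mixtures.** The inequality in Definition 2 is preserved by mixing. A mixture can therefore be described by its components and its rounded weights.

**Corollary 1.4.** For mixtures of $r$ jointly regular distributions on $[0,1]^m$, the conclusion of Theorem 1.3 holds with $\mathrm{poly}(r)\exp(O(\epsilon^{-4}\log^7(nm/\eta)))$ samples.

**Lower bounds.** In one dimension the cost of accuracy is polynomial. This fails in high dimension.

**Theorem 1.5.** There are one-bidder environments in which the guarantee of Theorem 1.2 with $\epsilon=\eta=m^{-32}$ requires $2^{\Omega(m)}$ samples, even for uniform distributions on convex bodies in $[0,1]^m$. For an absolute constant $C$, describing these distributions within Lévy–Prokhorov distance $m^{-C}$ requires $2^{\Omega(m)}$ bits.

Adding dummy items shows that both complexities are at least $\exp(\epsilon^{-\Omega(1)})$ once $m$ is large enough. Our results concern information only, and the learner is not computationally efficient. We leave open whether polynomially many samples suffice for fixed $\epsilon$, and whether the pricing queries of [PSTW23] can replace samples.

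**Why relative error?** Brustle, Cai and Daskalakis [BCD20] reduce learning auctions to learning the prior in Prokhorov distance. Their reduction needs accuracy that is inverse polynomial in $nm$, where Theorem 1.1 gives only an exponential bound. Theorem 1.3 tolerates a relative error $\delta$ that is inverse logarithmic. At this accuracy the true and described priors may remain mutually singular after any harmless rounding, so a bidder's interim allocation may differ greatly between them. We repair this with prices that have short descriptions.

**Related work.** Dughmi, Han and Nisan [DHN14] proved the exponential sample lower bound for arbitrary correlation. Gonczarowski and Weinberg [GW21] gave polynomial bounds for independent items with bounded values. These were extended to Markov random fields and Bayesian networks [BCD20] and to topic models [CD22], with bounds that depend on the size of the model. Like ours, these multi-bidder results output approximately BIC mechanisms.

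Section 3 builds on replica–surrogate matching [HKM11]. Lemmas 3.2 and 3.3 adapt the revenue analysis of [DW12, RW15]; see also [COVZ21]. Entropic matching appears in [DHKN17]. Our addition is to match the surrogate distribution only on tests that determine interim allocations, which avoids exponentially many replicas.

Section 2 uses the flow map of Kim and Milman [KM12] and a covariance estimate of Klartag and Lehec [KL24]. Lemma 2.2 is a finite-dimensional analogue of a theorem of Mikulincer and Shenfeld [MS24]. Low-degree approximation is used for the entropy of Lipschitz functions in [BK25], and a recent preprint [Pre26] uses polynomial transport maps to learn distributions in Euclidean Wasserstein distance. Auctions require us to control all coordinates at once, relative to their sizes and in the presence of heavy tails.

## 2 Description Complexity of Jointly Regular Distributions

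We first treat log-concave vectors, and then write a jointly regular vector as a ratio of log-concave ones. Throughout this section $G$ is a standard Gaussian vector. A vector is *isotropic* if it has mean zero and identity covariance.

### 2.1 Describing a log-concave distribution

**Fact 2.1.** Let $Z$ be isotropic and log-concave in $\mathbb R^d$, independent of $G$, and let $A_t=\mathrm{Cov}(Z\mid\sqrt t\,Z+G)$. Then $\|A_t\|\le1/t$, by the Brascamp–Lieb inequality. Moreover, by [KL24, Theorem 61], there is an absolute constant $C_0\ge 1$ such that
$$\Pr[\|A_t\|\ge2]\le e^{-1/(C_0t)}\qquad\text{for }t\le1/(C_0\log^22d).$$

**Lemma 2.2.** Let $Z$ be isotropic, log-concave and bounded. Let $U_\theta=Z\sin\theta+G\cos\theta$, and fix $\theta_1<\pi/2$ and $p\ge2$. There is a smooth map $F$ such that $F(G)$ has the law of $U_{\theta_1}$ and
$$(\mathbb E\|DF(G)\|^p)^{1/p}\le L:=C\sqrt{p+\log^22d}.$$

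*Proof.* The laws of $U_\theta$ solve the continuity equation with velocity
$$b_\theta(u)=\mathbb E[Z\cos\theta-G\sin\theta\mid U_\theta=u]=\frac{\mathbb E[Z\mid U_\theta=u]}{\cos\theta}-u\tan\theta .$$
Put $t=\tan^2\theta$. Differentiating the posterior mean gives
$$Db_\theta=\tan\theta\,\big((1+t)\,\mathrm{Cov}(Z\mid U_\theta=u)-I\big).$$
This is bounded for $\theta\le\theta_1$. Hence the flow of $b_\theta$ exists and carries $U_0=G$ to the law of $U_\theta$ at each time. Let $F$ be the flow at time $\theta_1$.

Along a random trajectory the conditional covariance has the law of $A_t$, and we denote it by $A_t$. Since $Db_\theta$ is symmetric and $dt=2(1+t)\tan\theta\,d\theta$,
$$\log\|DF\|\le\frac12\int_0^{\tan^2\theta_1}\Big(\|A_t\|-\frac1{1+t}\Big)dt .$$
Let $t_0=1/(C_0(p+\log^22d))$, and let $E_t$ be the indicator of $\|A_t\|\ge2$. Use $\|A_t\|\le1/t$ for $t\ge t_0$ and $\|A_t\|\le2+E_t/t$ for $t<t_0$. This gives
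$$\|DF\|\le e\sqrt{2/t_0}\,\exp\Big(\frac12\int_0^{t_0}\frac{E_t}{t}\,dt\Big).$$
By Jensen's inequality and Fact 2.1,
$$\mathbb E\exp\Big(\frac p2\int_0^{t_0}\frac{E_t}{t}dt\Big)\le\frac1{t_0}\int_0^{t_0}\mathbb E\,e^{pt_0E_t/(2t)}dt\le1+\sup_{t\le t_0}e^{pt_0/(2t)-1/(C_0t)}\le2 .\qquad\blacksquare$$

**Lemma 2.3.** Let $Z$ be as above, let $\delta,\xi\le1/2$, and put $\Lambda=\log\frac{2d}{\delta\xi}$. There is a coupling of $Z$ and $G$ with the following property. For every unit vector $a$ there is a polynomial $Q_a$ of degree $\ell=O(\Lambda^4/\delta^2)$ such that $\mathbb E\,Q_a(G)^2\le1$ and
$$\Pr\big[|\langle a,Z\rangle-Q_a(G)|>\delta\big]\le\xi .$$

*Proof.* Take $p=2+\ln(3/\xi)$ in Lemma 2.2. If $\theta_1$ is close enough to $\pi/2$, we can couple $Z$ and $G$ so that $\|Z-F(G)\|_2\le\delta/3$ except with probability $\xi/3$. Let $f=\langle a,F\rangle$. Then $\mathbb Ef(G)^2=1$.

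We smooth $f$ by the Maurey–Pisier rotation argument [Pis86]. Let $G'$ be an independent copy of $G$ and let $G_s=G\cos s+G'\sin s$. For each $s$, the vectors $G_s$ and $\frac{d}{ds}G_s$ are independent standard Gaussians. Integrating $\frac d{ds}f(G_s)$ gives $\|f(G_\alpha)-f(G)\|_{L^p}\le\alpha\sqrt p\,L$.

Set $\alpha=\delta/(3e\sqrt p\,L)$ and $f_\alpha(G)=\mathbb E[f(G_\alpha)\mid G]$. By Jensen's and Markov's inequalities, $|f-f_\alpha|\le\delta/3$ except with probability $e^{-p}\le\xi/3$.

Passing from $f$ to $f_\alpha$ multiplies the Hermite component of degree $j$ by $\cos^j\alpha\le e^{-j\alpha^2/2}$. Let $Q_a$ be the part of $f_\alpha$ of degree at most $\ell=\lceil\alpha^{-2}\ln(27/(\delta^2\xi))\rceil$. Then $\mathbb E(f_\alpha-Q_a)^2\le\delta^2\xi/27$, so $|f_\alpha-Q_a|\le\delta/3$ except with probability $\xi/3$. Finally, $\alpha^{-2}=O(\Lambda^3/\delta^2)$. $\blacksquare$

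### 2.2 Describing a jointly regular distribution

We use two standard facts [BP75]. A nonnegative log-concave variable has standard deviation at most its mean. For $s<1$, it is below $s$ times its mean with probability at most $s$.

*Proof of Theorem 1.1.* Let $\xi=c\tau/m^2$ for a small constant $c$.

**Step 1: lifting.** On the cone of points $(tv,t)$, with $t>0$ and $v$ in the affine hull of the support, consider the density proportional to $e^{-tV(v)}$. It is log-concave, because the perspective of a convex function is convex. The volume element is proportional to $t^k\,dt\,dv$, and $\int t^ke^{-tV}dt=k!\,V^{-(k+1)}$. Hence $v=Y/T$ for a log-concave vector $(Y,T)$.

Rescale so that $\mathbb ET=1$, and let $J=\lfloor\log_2T\rfloor$. Outside an event of probability $2\xi$, the index $J$ takes one of $O(\log(1/\xi))$ values.

**Step 2: one scale.** Condition on such a value of $J$, and let $W=2^{-J}(Y,T)$. This is a log-concave vector in $[0,2]^m\times[1,2]$, so it is an affine image of a bounded isotropic log-concave vector of dimension at most $m+1$.

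Apply Lemma 2.3 to each coordinate of $W$. Round each of the at most $(m+2)^\ell$ orthonormal Hermite coefficients to a multiple of $\xi^2(m+2)^{-\ell}$. We get polynomials $\hat W_j(G)$ such that, except with probability $2(m+1)\xi$,
$$|\hat W_j-W_j|\le\delta\,\mathbb E[W_j\mid J]+\xi\qquad\text{for all }j .$$
Clip $\hat W_{m+1}$ to $[1,2]$, and let $\hat v_j$ be $\hat W_j/\hat W_{m+1}$ clipped to $[0,1]$. Since $W_j\le2v_j$, the same event gives
$$|\hat v_j-v_j|\le|\hat W_j-W_j|+v_j|\hat W_{m+1}-W_{m+1}|\le2\delta\,\mathbb E[v_j\mid J]+2\delta v_j+2\xi .\tag{1}$$

**Step 3: all scales.** Let $\hat D$ be the mixture of these laws over $J$. Round the weights down, losing total mass at most $\xi$, and put all remaining mass at $0$. Then (1) holds except with probability $O(m\xi)$, and always $\Delta_j\le1$. For admissible $\varphi$, convexity and Jensen's inequality give
$$\mathbb E\varphi(\Delta)\le\mathbb E\varphi\big(2\delta\,\mathbb E[v\mid J]+2\delta v\big)+O(m^2\xi)\le\mathbb E\varphi(4\delta v)+\tau .$$
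Now replace $\delta$ by $\delta/4$. The coefficients are bounded by a constant, and $\ell=O(\delta^{-2}\log^4\frac m{\delta\tau})$. So the description has $\exp(O(\delta^{-2}\log^5\frac m{\delta\tau}))$ bits. $\blacksquare$

## 3 From Description Complexity to Sample Complexity

In this section the priors are supported on $[0,1]^m$. For a mechanism with allocation rule $x$, write $X_i(s)$, $P_i(s)$ and $u_i(s)$ for the interim allocation, payment and utility of type $s$. In a BIC and IR mechanism we may assume $P_i\ge0$. Indeed, if $\inf P_i=-a<0$, every type has utility at least $a$, so all payments can be raised by $a$.

Let $h(v_1,\dots,v_n)=\max_{x\in\mathcal X}\sum_i\langle x_i,v_i\rangle$.

### 3.1 Transferring revenue between priors

**Lemma 3.1.** For $\tau\in(0,1)$, $\ \mathbb E\,h(v)\le(1+\ln(m/\tau))\,\mathrm{OPT}+n\tau$.

*Proof.* Let $U_i\in[0,m]$ be bidder $i$'s interim utility in the VCG mechanism. Then $\mathbb Eh(v)\le\mathrm{OPT}+\sum_i\mathbb EU_i$.

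Run VCG on all reports, charge bidder $i$ an extra fee $f_i$ if $U_i\ge f_i$, and otherwise exclude him at no charge. This mechanism is BIC and IR. So the numbers $R_i=\sup_ff\Pr[U_i\ge f]$ sum to at most $\mathrm{OPT}$. Finally, $\mathbb EU_i\le\tau+\int_\tau^m(R_i/f)\,df$. $\blacksquare$

Now take a BIC and IR mechanism for priors $D_i'$, with revenue $R$. A bidder of type $v$ will be represented in it by a *surrogate* type $s$, at a discount. For $\theta\in(0,1)$ and $\sigma\ge0$, define
$$X_i^-=(X_i-\sigma\mathbf 1)_+,\qquad w_i(v,s)=\big(\langle X_i^-(s),v\rangle-(1-\theta)P_i(s)\big)_+ .$$
The bidder is *served* if $w_i(v,s)>0$. Otherwise his surrogate still takes part, but he is excluded from the outcome.

**Lemma 3.2.** Let the triples $(v_i,v_i',s_i)$ be independent across $i$, with $v_i\in[0,1]^m$ and $v_i'\sim D_i'$. Let $\Delta_i=(|v_{ij}-v'_{ij}|)_j$ and $\zeta=\mathbb E\,h(\Delta_1,\dots,\Delta_n)$. Suppose that for every $i$:

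- (a) for every $s$, $\ \mathbb E\,x_i(s,s_{-i})$ is within $\sigma$ of $X_i(s)$ in each coordinate;
- (b) $\mathbb E\,w_i(v_i,s_i)\ge\mathbb E\,w_i(v_i,v_i')-\kappa$.

Then
$$\sum_i\mathbb E\big[P_i(s_i)\mathbf 1_{w_i(v_i,s_i)>0}\big]\ge R-\frac{2\zeta+2nm\sigma+n\kappa}{\theta}.$$

*Proof.* Drop the index $i$. By definition,
$$w(v,v')\ge u(v')+\theta P(v')-\langle X(v'),\Delta\rangle-m\sigma .$$
By BIC and IR for type $v'$,
$$w(v,s)\le u(v')+\langle X(s),\Delta\rangle+\theta P(s)\mathbf 1_{w(v,s)>0}.$$
Independence across bidders gives
$$\sum_i\mathbb E\langle X_i(v_i'),\Delta_i\rangle=\mathbb E\sum_i\langle x_i(v'),\Delta_i\rangle\le\zeta .$$
In the same way, (a) gives $\sum_i\mathbb E\langle X_i(s_i),\Delta_i\rangle\le\zeta+nm\sigma$. Insert these bounds in (b) and sum over $i$. $\blacksquare$

**Lemma 3.3.** Let each $\hat D_i$ have finite support and be coupled to $D_i$ with error vector $\Delta_i$. Then $\mathrm{OPT}(\hat D)\ge(1-\theta)\mathrm{OPT}(D)-2\zeta/\theta$.

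*Proof.* Take any BIC and IR mechanism for $D$, and set $\sigma=0$. Couple $\hat v_i\sim\hat D_i$ with $s_i\sim D_i$ so as to maximize $\mathbb Ew_i(\hat v_i,s_i)$. The weight depends on $s$ continuously through the bounded pair $(X_i(s),P_i(s))$.

By Kantorovich duality [Vil09, Theorem 5.10], there is a continuous price $\lambda_i$ on the support of this pair such that, almost surely, $s_i$ maximizes $w_i(\hat v_i,s)-\lambda_i(s)$. Normalize so that $\min\lambda_i=0$.

Given a report, draw a surrogate from this coupling. Charge $\lambda_i(s_i)$, plus $(1-\theta)P_i(s_i)$ if the bidder is served. The surrogates have law $D$, so the interim allocations are the $X_i$, and the mechanism is BIC and IR. Apply Lemma 3.2 with $\kappa=0$. $\blacksquare$

### 3.2 Prices with short descriptions

The prices in Lemma 3.3 may be arbitrary functions on an exponentially large set. To transfer in the other direction, from $\hat D$ to the unknown $D$, we need prices that can be learned.

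Let each $\hat D_i$ have support $S_i$ inside a finite set $S$ with $|S|\ge2$. Fix an optimal mechanism $x$ for $\hat D$, and define $w_i$ from it. The *tests* of bidder $i$ are the zero function and the functions
$$s\mapsto\pm x_{i'j}(s,s_{-i})\qquad\text{on }S_i,$$
for all bidders $i'$, coordinates $j$ and profiles $s_{-i}$. There are at most $2nm|S|^n+1$ tests.

Let $\beta=\tau/\ln|S|$. Given prices $\lambda$ on $S_i$, type $v$ draws its surrogate from
$$\pi_\lambda(s\mid v)\propto\exp\big((w_i(v,s)-\lambda(s))/\beta\big).$$
Entropy is at most $\ln|S|$, so this choice is nearly optimal:
$$\mathbb E_{s\sim\pi_\lambda(\cdot\mid v)}[w_i(v,s)-\lambda(s)]\ge\max_s\,[w_i(v,s)-\lambda(s)]-\tau .\tag{2}$$

**Lemma 3.4.** Let $A=(m+1)/\tau$. For some $r=\mathrm{poly}(m,1/\tau,\log|S|)$ the following holds. For any coupling of $v\sim D_i$ and $\hat v\sim\hat D_i$, there are tests $\phi_1,\dots,\phi_r$ such that, with $\lambda=\frac Ar\sum_l\phi_l$ and $s\sim\pi_\lambda(\cdot\mid v)$,

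- $|\mathbb E\phi(s)-\mathbb E\phi(\hat v)|\le2\tau$ for every test $\phi$;
- $\mathbb Ew_i(v,s)\ge\mathbb Ew_i(v,\hat v)-2\tau$.

*Proof.* Define
$$\Psi(\lambda)=\beta\,\mathbb E\ln\sum_se^{(w_i(v,s)-\lambda(s))/\beta}+\mathbb E\lambda(\hat v).$$
Keeping only the term $s=\hat v$ shows $\Psi\ge0$. Also $\Psi(0)\le m+1$.

Minimize $\Psi(\sum_\phi a_\phi\phi)+\tau\sum_\phi a_\phi$ over $a\ge0$. A minimizer exists and has $\sum_\phi a_\phi\le A$. Let $\lambda^*=\sum_\phi a_\phi\phi$ and $s\sim\pi_{\lambda^*}(\cdot\mid v)$. The first-order conditions say
$$\mathbb E\phi(s)-\mathbb E\phi(\hat v)\le\tau,\qquad\text{with equality if }a_\phi>0 .$$
The tests are closed under negation, so the first claim holds for $\lambda^*$ with error $\tau$. The equality cases give $\mathbb E\lambda^*(s)\ge\mathbb E\lambda^*(\hat v)$. Together with (2), this proves the second claim with error $\tau$.

It remains to sparsify, which we do by Maurey's empirical method. The function $\lambda^*/A$ is a convex combination of tests. Sample $r$ tests from it. By Hoeffding's inequality and a union bound over $S$, for polynomial $r$ some sample gives $\|\lambda-\lambda^*\|_\infty\le\beta\tau/(4m)$.

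Then $\pi_\lambda(\cdot\mid v)$ and $\pi_{\lambda^*}(\cdot\mid v)$ are within total variation $e^{\tau/(2m)}-1\le\tau/m$ for every $v$. Each test has range of length at most $1$, and $0\le w_i\le m$. So each error grows by at most $\tau$. $\blacksquare$

### 3.3 Learning the mechanism

*Proof of Theorem 1.3.* Round the $2^b$ describing distributions to a grid $S$ of mesh at most $\tau/m$. The error becomes $(\delta,2\tau)$, and $\log|S|=O(m\log(m/\tau))$. Set $\theta=\epsilon/4$ and $\sigma=4n\tau$.

**Step 1: candidates.** A *candidate* consists of a profile $\hat D$ from the list, with its fixed optimal mechanism, and $r$ tests for each bidder. The logarithm of the number of candidates is polynomial in $n,m,b,1/\tau$. The tests define prices $\lambda_i$, which we shift so that $\min\lambda_i=0$.

The candidate's mechanism draws $s_i\sim\pi_{\lambda_i}(\cdot\mid v_i)$, computes $x(s)$, and excludes the bidders who are not served. It charges
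$$p_i(v_i)=\Big(\mathbb E\big[(1-\theta)P_i(s_i)\mathbf 1_{w_i(v_i,s_i)>0}+\lambda_i(s_i)\,\big|\,v_i\big]-\tau\Big)_+\in[0,m+2A].$$
Its *calibration error* is the maximum of $|\mathbb E\phi(s_i)-\mathbb E_{\hat D_i}\phi|$ over all bidders and tests, where $v_i\sim D_i$.

**Step 2: incentives.** Suppose the calibration error is at most $4\tau$. Replace the law of each other bidder's surrogate by its counterpart in $\hat D$, one bidder at a time. Each replacement changes a coordinate of $\mathbb Ex_i(s,s_{-i})$ by an average of test discrepancies, hence by at most $4\tau$. So condition (a) of Lemma 3.2 holds, and
$$X_i^-(s)\le\mathbb Ex_i(s,s_{-i})\le X_i^-(s)+2\sigma\mathbf 1 .$$
For $v\in\mathbb R^m_+$, let $U=\max_s[w_i(v,s)-\lambda_i(s)]\ge0$. Ignoring the rebate $\tau$ in $p_i$, truthful reporting yields utility at least $U-\tau$ by (2), and any report yields at most $U+2\sigma\|v\|_1$.

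The rebate either adds $\tau$ to the utility or makes the payment zero, so the mechanism is IR. The gain from misreporting is at most $2\tau+2\sigma\|v\|_1\le\eta(1+\|v\|_1)$.

**Step 3: a good candidate.** Choose $\hat D_i$ to be $(\delta,2\tau)$-close to $D_i$. As a function of one bidder's vector, $h$ is admissible. Applying Definition 2 one bidder at a time, and then Lemma 3.1,
$$\zeta\le\delta\,\mathbb Eh(v)+2n\tau\le\frac{\epsilon^2}{32}\mathrm{OPT}+3n\tau .$$
Take the tests from Lemma 3.4. This candidate has calibration error at most $2\tau$. By Lemma 3.2 with $\kappa=2\tau$, and by Lemma 3.3, its revenue is at least
$$(1-2\theta)\mathrm{OPT}-\frac{4\zeta}\theta-O\Big(\frac{n^2m\tau}\theta\Big)\ge(1-\epsilon)\mathrm{OPT}-O\Big(\frac{n^2m\tau}\epsilon\Big).$$

**Step 4: selection.** Each $\mathbb E\phi(s_i)$ and each $\mathbb Ep_i(v_i)$ is the mean of a known, polynomially bounded function of $v_i$. By Hoeffding's inequality, polynomially many samples estimate all of them within $\tau$, for all candidates, with probability $0.9$.

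Among the candidates with estimated calibration error at most $3\tau$, output one with the largest estimated revenue. Step 2 applies to it. The candidate of Step 3 is eligible, so the output's revenue is at most $2n\tau$ below that candidate's. For small $c$, the total additive loss is at most $\eta$. $\blacksquare$

## 4 Sample Complexity with Unbounded Values

A jointly regular bidder can contribute much of the revenue through arbitrarily rare types, so we cannot simply discard the tail. We show that the same revenue can be collected with bounded payments.

Rescale the coordinates so that $\max_{x\in\mathcal X}x_{ij}=1$, dropping those that are never allocated. Then $\|v\|_1/m\le h_i(v)\le\|v\|_1$. Let $\mathcal X_i$ be the projection of $\mathcal X$ to bidder $i$.

Let $B_i$ be the median of $O(\log 2n)$ samples of $\|v_i\|_1$. With probability $0.95$, every $i$ has
$$\Pr[\|v_i\|_1\ge B_i]\ge1/4\qquad\text{and}\qquad\Pr[\|v_i\|_1>B_i]\le3/4 .$$
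Convexity of $1/\Pr[\|v_i\|_1\ge p]$ then gives $\Pr[\|v_i\|_1\ge p]\le3B_i/p$. Offering bidder $i$ his choice from $\mathcal X_i$ at price $B_i/m$ earns at least $B_i/(4m)$.

If all $B_i$ vanish, all values are zero. Otherwise choose units with $3\max_iB_i=1$, so that
$$\Pr[\|v_i\|_1\ge p]\le1/p\quad\text{for all }i\text{ and }p>0,\qquad\mathrm{OPT}\ge1/(12m).\tag{3}$$

### 4.1 Capping one bidder's payments

**Lemma 4.1.** Let $K\ge Cm^2$ for a large constant $C$. Consider bidder $i$'s interim menu in a BIC and IR mechanism with $P_i\ge 0$. One can add options from $\mathcal X_i$ to it so that all types pay at most $2K$, a new option is chosen with probability at most $1/K$, and the expected payment drops by at most $O(m^2/K)$.

*Proof.* Write $h$ for $h_i$. Extend $u$ to $\mathbb R^m$ as the best utility from the menu and the outside option. The case of a point mass is trivial, so assume $k\ge1$.

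**Step 1: $V$ is large far from the origin.** The infimum $V_0$ of $V$ is positive. Otherwise, take a ball on which $V$ is bounded and shrink it by a factor $\lambda$ toward a point where $V\le\lambda$. The resulting set would have mass $\Omega(1/\lambda)$.

Suppose $V(z)\le MV_0$ with $M\ge2$, and put $\lambda=1/(M(k+1))$. Then $V((1-\lambda)y+\lambda z)\le(1+\lambda M)V(y)$ for all $y$. So the image of the support under $y\mapsto(1-\lambda)y+\lambda z$ has mass at least
$$(1-\lambda)^k(1+\lambda M)^{-(k+1)}\ge1/(2e).$$
Every point of this image has $\ell_1$ norm at least $\lambda\|z\|_1$. By (3), $\|z\|_1\le11mM$.

Fix $v_0$ with $V(v_0)\le2V_0$. The bound just proved gives
$$\|v_0\|_1\le22m,\qquad V(v)\ge\frac K{48m}V(v_0)\quad\text{whenever }\|v\|_1\ge K/2 .\tag{4}$$

**Step 2: the new options.** Offer every $x\in\mathcal X_i$ at price $K+\langle x,v_0\rangle\le2K$. Type $v$ *switches* to a new option if
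$$g(v):=h(v-v_0)-u(v)>K .$$
This implies $\|v\|_1>K$, so it has probability at most $1/K$. A type that does not switch pays at most $g(v)+22m\le2K$.

**Step 3: the loss on a ray.** In the affine hull, write $v=v_0+re$ with $h(e)=1$. All switching types lie on such rays, and $\|v\|_1\ge r$ on the support. In these polar coordinates, the density along a ray is $\omega(r)/r^2$, where $\omega(r)=(r/V(v_0+re))^{k+1}$.

By convexity, $(V(v_0+re)-V(v_0))/r$ is nondecreasing. With (4), this gives
$$\omega(r')\le(1+\gamma)\,\omega(r)\qquad\text{for }r'\ge r\ge K/2,\tag{5}$$
where $\gamma=O(m^2/K)\le1$.

On the ray, $g(r)=r-u(v_0+re)$ is concave and nondecreasing. The switching types form an interval $(r_*,\infty)$, possibly empty, with $r_*\ge K$. Their old payment is at most $g-rg'+22m$ almost everywhere, and their new payment is at least $K$.

The term $22m$ costs at most $22m/K$ over all rays. With $\psi=(g-K)/r\in[0,1]$, the remaining loss on this ray is
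$$\int_{r_*}^\infty(g-rg'-K)\frac{\omega}{r^2}\,dr=-\int_{r_*}^\infty\psi'\omega\,dr .$$
Since $g-rg'$ is nondecreasing, $\psi$ rises from $\psi(r_*)=0$ up to some point $r_\circ$ and then falls. If $r_\circ=\infty$, this loss is nonpositive. Otherwise (5) bounds it by
$$\psi(r_\circ)\,\omega(r_\circ)\Big(1+\gamma-\frac1{1+\gamma}\Big)\le2\gamma\,\omega(r_\circ)\le4\gamma K\int_{K/2}^K\frac{\omega(r)}{r^2}dr .$$
Integrating over rays gives at most $4\gamma K\Pr[\|v\|_1\ge K/2]\le8\gamma$. $\blacksquare$

### 4.2 Truncating the priors

Let $D_i^H$ be $D_i$ conditioned on the box $[0,H]^m$. It is jointly regular.

**Lemma 4.2.** For some $H=\mathrm{poly}(nm/\epsilon)$, $\ \mathrm{OPT}(D^H)\ge(1-\epsilon/8)\mathrm{OPT}(D)$.

*Proof.* Let $K=Cn^2m^3/\epsilon$ and $H=CnmK/\epsilon$. Take a BIC and IR mechanism for $D$ and apply Lemma 4.1 to each bidder. Call the new interim rules $(\tilde X_i,\tilde P_i)$. We first show that they are feasible after scaling by $1-n^2/K$.

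Consider the following main branch. If nobody switches, use the old allocation. If exactly one bidder switches, give him his new choice and exclude the others. If several switch, exclude everyone.

Bidder $i$ loses his allocation only when another bidder switches. So his interim shortfall $c_i(v_i)$ from $\tilde X_i(v_i)$ lies in $(n/K)\mathcal X_i$. Run the main branch with probability $1-n^2/K$. For each $i$, with probability $n/K$, give bidder $i$ alone the lottery $(1-n^2/K)(K/n)c_i(v_i)$. The interim allocation is now exactly $(1-n^2/K)\tilde X_i$, and we charge $(1-n^2/K)\tilde P_i$. This is BIC and IR for $D$.

To run this mechanism on $D^H$, let $\kappa_i\le1/H$ be the mass of $D_i$ outside the box. With probability $\kappa_i$, replace bidder $i$'s report by a draw from $D_i$ conditioned outside the box, and exclude him at no charge. The inputs then have law $D$, so BIC and IR are preserved. This step loses at most $2K/H$ per bidder.

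If the original revenue was $R$, the final revenue is at least $(1-n^2/K)(R-O(nm^2/K)-2nK/H)$. In particular $\mathrm{OPT}$ is finite, and (3) gives the claim for large $C$. $\blacksquare$

**Putting it all together.** We now prove Theorem 1.2. Obtain samples from $D_i^H$ by rejection, and divide them by $H$. Apply Theorem 1.3 with accuracy $\epsilon/4$ and with $\eta'=\eta/(100mH)$ in place of $\eta$. Here $\log(1/\tau)=O(\log(nm/\eta))$ and $\delta=\Omega(\epsilon^2/\log(nm/\eta))$. So Theorem 1.1 gives the stated number of samples.

Run the learned mechanism on $D$, but cancel a bidder's allocation and payment whenever another bidder reports outside the box. Each bidder then faces his interim rule under $D^H$, multiplied by a constant at most $1$. Hence the mechanism is IR. By (3), the gain from misreporting is at most
$$\eta'(H+\|v\|_1)\le\eta(\mathrm{OPT}+h_i(v)).$$
Payments are nonnegative, so the revenue is at least
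$$(1-n/H)\big((1-\epsilon/4)(1-\epsilon/8)\mathrm{OPT}-\eta'H\big)\ge(1-\epsilon)\mathrm{OPT}.$$
The scale estimates, the rejection sampling and the learner all succeed with probability at least $2/3$. $\blacksquare$

## 5 Lower Bounds

We hide exponentially many bits in the boundary of a convex body and show that a near-optimal seller must find them. For convenience the types lie in $[0,2]^m$; halving them gives the stated result.

*Proof of Theorem 1.5.* Let $m$ be large and $\kappa=m^{-2}$. For $y,z\in[0,1]^{m-1}$, put
$$x(y)=(1-\kappa\|y\|_2^2/2,\ \kappa y),\qquad f(z)=1+\kappa\|z\|_2^2/2 .$$
Let $\mathcal X$ be the convex hull of $0$ and the $x(y)$. Type $t(1,z)$ values $x(y)$ at $t(f(z)-\kappa\|y-z\|_2^2/2)$. Note that $0.6\le f^{-m}\le1$.

**Step 1: the distributions.** The $M=2^{m-1}-1$ functions $\phi_S(z)=\sqrt2\cos(2\pi\sum_{j\in S}z_j)$, for nonempty $S$, are orthonormal with mean zero. For random signs $\sigma$, let
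$$g_\sigma=M^{-1/2}\sum_S\sigma_S\phi_S .$$
Call $\sigma$ *good* if $g_\sigma$ and its partial derivatives of orders one and two are $O(m)$ everywhere. At a fixed point, each of these is a Rademacher sum of variance $O(1)$, and each is $2^{O(m)}$-Lipschitz. A union bound over a grid of $2^{O(m^2)}$ points shows that at least half of all $\sigma$ are good.

For good $\sigma$ and $a=m^{-4}$, let $D_\sigma$ be uniform on
$$\{t(1,z):\ 0\le t^m\le f(z)^{-m}+ag_\sigma(z),\ t\ge 0\}.$$
The Hessian of $(f^{-m}+ag_\sigma)^{-1/m}$ differs from $\kappa I$ by $O(m^{-3})$ in operator norm. So this function is convex, and the body, a sublevel set of its perspective, is convex.

In the coordinates $(z,t^m)$, the density of $D_\sigma$ is the constant $1/Z$, where $Z=\int f^{-m}\in[0.6,1]$. On the ray $z$, selling the best lottery at price $P$ contributes
$$R(P,z)=P\big(f(z)^{-m}(1-P^m)+ag_\sigma(z)\big)_+$$
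to $Z$ times the revenue. Let $P_0=(m+1)^{-1/m}$ be the maximizer of $P(1-P^m)$, and let $R_0=1-o(1)$ be the maximum.

**Step 2: knowing $\sigma$ helps.** Sell $x(y)$ at price $P(y)=P_0+bg_\sigma(y)$, where $b=m^{-11}$. This price has Lipschitz constant $L=O(bm^{3/2})$. The buyer's utility $u$ and the function $\tilde u=(tf(z)-P(z))_+$ both vanish for $t\le1/2$. Elsewhere they differ by at most $L^2/\kappa=O(b^2m^5)$.

On a ray of length $\bar t$, the revenue is determined by the utility:
$$\int_0^{\bar t}(tu'-u)\,d(t^m)=m\bar t^{\,m}u(\bar t)-(m+1)\int_0^{\bar t}u\,d(t^m).$$
Replacing $u$ by $\tilde u$ changes this by $O(b^2m^6)$ and turns it into $R(P(z),z)$. Also $P(1-P^m)\ge R_0-O(m^2b^2g_\sigma^2)$ at $P=P(z)$. Since $\int g_\sigma=0$ and $\int g_\sigma^2=1$,
$$Z\cdot\mathrm{OPT}(D_\sigma)\ge ZR_0+ab-O(b^2m^6)\ge ZR_0+m^{-15}/2 .\tag{6}$$

**Step 3: a good menu reveals $\sigma$.** Fix any menu containing the outside option. On the ray $z$, the utility is a convex function of $tf(z)$ with slope in $[0,1]$. So the payment is at most that of a mixture of posted prices $\nu_z$ of total mass at most one.

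If $P^m\le1/2$, then $R(P,z)\le f^{-m}R_0+aPg_\sigma$. If $P^m>1/2$, then $R(P,z)\le(1+o(1))f^{-m}/2\le f^{-m}R_0$. Therefore
$$Z\cdot\mathrm{Rev}\le ZR_0+a\int qg_\sigma,\qquad q(z)=\int P\,\mathbf 1_{P^m\le1/2}\,d\nu_z(P)\in[0,1].\tag{7}$$
The function $q$ depends only on the menu.

Suppose a learner outputs an IR mechanism whose revenue loss and gain from misreporting are both $O(m^{-32})$. Form its menu, add the outside option, and multiply all prices by $1-m^{-16}$. Comparing a type's old and new choices shows that its payment drops by $O(m^{-16})$. By (6) and (7), the resulting menu has $\int qg_\sigma\ge m^{-11}/4$.

For a fixed $q$ and uniformly random $\sigma$, this event has probability at most $\exp(-Mm^{-22}/32)$, by Hoeffding's and Bessel's inequalities.

**Step 4: counting samples.** Every $D_\sigma$ has density at most $4$ with respect to one fixed law, namely the uniform law on $(z,t^m)\in[0,1]^{m-1}\times[0,2]$. Under that law the learner's output is independent of $\sigma$. With $N$ samples, the success probability averaged over good $\sigma$ is thus at most
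$$2\cdot4^N\exp(-Mm^{-22}/32).$$
This forces $N=2^{\Omega(m)}$.

Finally, Lévy–Prokhorov distance $\epsilon'$ implies $(\delta,2m\epsilon')$-closeness for every $\delta\ge 0$. For large $C$, a description of length $b'$ at distance $m^{-C}$ would give, by Theorem 1.3 with $\epsilon=\eta=m^{-33}$, a learner of the kind above using $\mathrm{poly}(m,b')$ samples. Hence $b'=2^{\Omega(m)}$. $\blacksquare$
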